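# Shift and evolution operators for the lattice WZNW model of a finite-dimensional quasitriangular Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko and Schomerus constructed the group-valued field of the lattice WZNW model for semisimple modular Hopf algebras. They asked for explicit shift and evolution operators, which were known for $U(1)$ and $SU(2)$. We construct the field for every finite-dimensional quasitriangular Hopf algebra. For every factorizable ribbon Hopf algebra, semisimple or not, and every lattice length $N\ge3$, we decide when shift and evolution are inner automorphisms, and we implement them by one closed formula whenever they are. The criterion is the nondegeneracy of a product of $2N$ $R$-matrices. We obtain explicit shift and evolution operators on the state space, for all $N\geq 3$, for the small quantum groups of all simple Lie algebras and for all Drinfeld doubles.

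## 1. Introduction

Lattice current algebras were introduced in [AFS], and their representations were classified in the semisimple modular case in [AFFS]. The best previous results I know on the field and its dynamics are as follows.

* **The field.** Bytsko and Schomerus [BS, Proposition 5] construct a local, periodic, quantum-group-valued field $g_n$ from chiral vertex operators, for a semisimple modular Hopf algebra.
* **The dynamics.** They define shift and evolution automorphisms [BS, Lemma 2], assume that these are inner, and pose the construction of the implementing operators as an open problem. Shift operators are known for $U(1)$ [FV1; AR; BS, Proposition 6] and for $sl_2$ [FV2].

This paper removes semisimplicity and modularity from the first result (Theorem 1). It then solves the second problem for factorizable ribbon Hopf algebras by a formula and a necessary and sufficient criterion (Theorems 2 and 3). Theorems 4 and 5 evaluate the criterion and treat the even lattices on which it fails for quantum groups.

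A different construction of the field is needed even in the semisimple case. A vertex operator in [BS, Definition 1] is an invertible $\Phi\in H\otimes\operatorname{End}E$ with $\xi\Phi=\Phi\Delta'(\xi)$, where $E=\bigoplus_IV^I$ contains each simple module once. Evaluating its first leg in the regular representation identifies $E^{\oplus\dim H}$ with the free module $E\otimes H$. Hence $\dim H=\dim V^I\cdot\dim E$ for all $I$, and so $H$ is commutative. We therefore avoid vertex operators.

**Related work and borrowed ideas.** Our algebra is a graph algebra in the sense of [AGS], and Section 3 uses standard techniques for such algebras and for Hopf spin chains [NS]. Dehn twists are implemented by applying an integral to a holonomy in [Fai, Mou]. Those papers treat mapping classes that fix the boundary, whereas the chiral shift is an $N$-th root of a Dehn twist and need not be inner. This view of light-cone evolution, and the use of zigzag variables, come from discrete Liouville theory [Kas]. Cluster quantization [GS] gives mapping class intertwiners in higher rank, in infinite-dimensional representations. Non-invertible half-translations for self-dual semisimple Hopf algebras appear in [LCT].

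**Scope.** Hopf algebras are finite-dimensional over $\mathbb C$. We make no claims about generic $q$, truncated quasi-Hopf algebras, or unitarity.

## 2. Setting and results

### Conventions

Let $(H,R)$ be quasitriangular, with $d=\dim H$ and $R=\sum a_i\otimes b_i$. Thus
$$R\Delta=\Delta'R,\qquad(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}.$$
Put $R_+=R_{12}$, $R_-=R_{21}^{-1}$ and $u=\sum S(b_i)a_i$. The *left span* of a tensor $Q$ is the space of all $(\mathrm{id}\otimes f)Q$. Its dimension is the *rank* of $Q$. We call $H$ *factorizable* if $R_{12}R_{21}$ has rank $d$. For semisimple $H$ this is equivalent to invertibility of the $S$-matrix [Tak].

We use the following standard facts [Rad].

* $R^{-1}=\sum S(a_i)\otimes b_i=\sum a_i\otimes S^{-1}(b_i)$, and $R_\pm$ are also invertible in $H\otimes H^{\rm op}$.
* $u^{-1}=\sum S^{-1}(b_i)S(a_i)$ and $S(u)^{-1}=\sum S(a_i)S^{-1}(b_i)$.
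* There is a nonzero $\lambda\in H^*$, unique up to a scalar, with $(\lambda\otimes\mathrm{id})\Delta(x)=\lambda(x)1$. The form $\lambda(xy)$ is nondegenerate.
* If $H$ is unimodular, then $\lambda(xy)=\lambda(S^2(y)x)$. Factorizable Hopf algebras are unimodular.

For an algebra $\mathcal B$ and $X\in H\otimes\mathcal B$, the *components* of $X$ are the elements $f(X)=(f\otimes\mathrm{id})X$ with $f\in H^*$. We write $X^1,X^2\in H\otimes H\otimes\mathcal B$ for the two placements of $X$. Elements of $H$ and the map $\Delta$ act on the $H$-leg. Two such elements *commute* if their components do.

Call $X$ *multiplicative* if it is invertible and $X^2X^1=\Delta(X)$. Equivalently, $f\mapsto f(X)$ is a unital homomorphism from $\mathcal O=(H^*)^{\rm op}$. In that case
$$X^{-1}=(S^{-1}\otimes\mathrm{id})X,\qquad R_{12}X^2X^1=X^1X^2R_{12}.$$
The canonical element $z\in H\otimes\mathcal O$ is multiplicative.

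### The model

Fix $N\ge3$. Let $\mathcal P$ be the algebra generated by the components of invertible elements $J_n,g_n$, $n\in\mathbb Z/N$, subject to the relations of [BS]:
$$R_{21}J_n^2J_n^1=\Delta(J_n),\qquad J_{n+1}^1J_n^2=J_n^2R_{12}J_{n+1}^1,\tag{1}$$
$$g_n^2g_n^1=\Delta(g_n),\qquad J_n^1g_n^2=g_n^2J_n^1R_{21},\qquad J_{n+1}^1g_n^2=g_n^2R_{12}J_{n+1}^1.\tag{2}$$
All other pairs of distinct generators commute.

The $J_n$ are the right currents, and $L_n=g_{n-1}J_ng_n^{-1}$ are the left currents. Let $\mathcal J,\mathcal L,\mathcal G$ be the subalgebras generated by the components of the $J_n$, the $L_n$ and the $g_n$, respectively. The state space is
$$\mathcal H=\mathcal P\otimes_{\mathcal G}\mathbb C=\mathcal P\Omega,\qquad g_n\Omega=1\otimes\Omega .$$
A vector $\omega$ with $X\omega=1\otimes\omega$ is said to be *fixed* by $X$.

The shift $T_V$ raises all indices by one. The evolution is
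$$T_U(J_n)=J_{n-1},\qquad T_U(L_n)=L_{n+1},\qquad T_U(g_n)=L_{n+1}^{-1}g_nJ_n^{-1}.$$
Write $T=T_V|_{\mathcal J}$ for the chiral shift.

**Theorem 1.** *For every quasitriangular $H$ the following hold.*

1. *$\dim\mathcal P=d^{2N}$ and $\dim\mathcal H=d^N$. The algebras $\mathcal J$ and $\mathcal L$ commute, and $x\mapsto x\Omega$ maps each of them bijectively onto $\mathcal H$.*
2. *$T_V$ and $T_U$ are automorphisms of $\mathcal P$.*
3. *The action of $\mathcal J$ on $\mathcal H$ extends to the full lattice current algebra of [BS, Definition 2], with left currents $L_n$. The operators $g_n$ satisfy all the relations of [BS, Proposition 5].*

In part 3, $*$-structures are disregarded, and the inversion formula reads $g_n^{-1}=(S^{-1}\otimes\mathrm{id})g_n$. It agrees with that of [BS] in the semisimple case, where $S^2=\mathrm{id}$.

### The operators

Define
$$W=\sum_i\lambda\big(S(a_i)uJ_1\big)\,\lambda(uJ_2)\cdots\lambda(uJ_{N-1})\,\lambda\big(uJ_Nb_i\big)\in\mathcal J,\tag{3}$$
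$$\overline W=\sum_i\lambda(L_Nb_i)\,\lambda(L_{N-1})\cdots\lambda(L_2)\,\lambda\big(S(a_i)L_1\big)\in\mathcal L.\tag{4}$$
For the abelian algebra of [BS], the local factor $\lambda(uJ_n)$ is a Gauss sum in the current.

Put $\mathbf H=H^{\otimes N}$. In $\mathbf H\otimes\mathbf H$, label the factors of the first copy by $n$ and those of the second by $\bar n$. Set
$$A=\prod_{n\in\mathbb Z/N}R_{n+1,\bar n},\qquad B=\prod_{n\in\mathbb Z/N}R_{\bar n,n},\qquad Q_N=AB.$$
This makes sense for all $N\geq1$, and $Q_1=R_{12}R_{21}$.

**Theorem 2.** *Let $H$ be unimodular. Then $WJ_n=J_{n+1}W$ for all $n$, and*
$$\dim\mathcal JW=\operatorname{rank}Q_N .$$
*If this rank is $d^N$, then $W$ and $\overline W$ are invertible, and*
$$V=W\,\overline W^{\,-1},\qquad U=\big(W\,\overline W\big)^{-1}$$
*satisfy $VpV^{-1}=T_V(p)$ and $UpU^{-1}=T_U(p)$ for all $p\in\mathcal P$.*

These identities hold in the universal algebra $\mathcal P$, hence in every realization of (1) and (2).

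**Theorem 3.** *For a factorizable ribbon Hopf algebra the following are equivalent:*

* *(a) $\operatorname{rank}Q_N=d^N$;*
* *(b) $W$ is invertible;*
* *(c) $T$ is inner in $\mathcal J$;*
* *(d) $T_V$ is inner in $\mathcal P$;*
* *(e) $T_U$ is inner in $\mathcal P$.*

*When they hold, $W^N$ is a nonzero multiple of $\mathsf v^{-1}$, where $\mathsf v$ is the ribbon element of the copy of $H$ generated by the monodromy $J_1\cdots J_N$.*

On $\mathcal H$, the shift is always implemented by the operator $V_0:p\Omega\mapsto T_V(p)\Omega$. For a tuple $\mathbf t=(t_1,\dots,t_N)$ of group-like elements, let $W_{\mathbf t}$ be given by (3) with the $n$-th $\lambda$ replaced by $\lambda(t_n^{-1}\,\cdot\,)$.

**Theorem 4.**

1. *If $H$ is the Drinfeld double of any finite-dimensional Hopf algebra, then $W$ is invertible for every $N\geq3$.*
2. *Let $H=u_q(\mathfrak g)$, with $\mathfrak g$ simple and $q$ of odd order $\ell>1$. Assume that $\ell$ is prime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. Let $\Gamma$ be the group generated by the Cartan generators. For odd $N$, $W$ is invertible. For even $N$, $T$ is not inner, but*
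$$W^{(2)}=\sum_{t\in\Gamma}W_{(1,t^{-1},1,\dots,1)}\,W_{(t,1,\dots,1)}$$
*is invertible and implements $T^2$, and $V_0\,(W^{(2)})^{-1}$ implements $T_U$ on $\mathcal H$.*
3. *There is a four-dimensional semisimple factorizable ribbon Hopf algebra for which $T_U$ is implemented by an invertible operator on $\mathcal H$ exactly when $3\nmid N$.*

**Theorem 5.** *Let $H$ be semisimple and factorizable, with irreducible characters $\chi_I$, and normalize $\lambda(1)=1$. Put*
$$Z_{IJ}=\lambda\big((\chi_I\otimes\mathrm{id})(R)\cdot(\mathrm{id}\otimes\chi_J)(R)\big).$$
*Then $W$ is invertible if and only if $\operatorname{Tr}Z^N=1$. If moreover $d>1$ and, as in [BS], $H$ is a $C^*$-algebra with $R^*=R_{21}^{-1}$, then this happens exactly for odd $N$.*

## 3. Proof of Theorem 1

### Zigzag generators

Put $y_n=g_{n-1}J_n=L_ng_n$. Given the relations among the $g_n$, the mixed relations in (2) are equivalent to
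$$y_n^1g_n^2=g_n^2y_n^1R_{21},\qquad y_{n+1}^1g_n^2=R_{12}\,g_n^2y_{n+1}^1,\tag{5}$$
with all other $y_m$ commuting with $g_n$. The relations (2) also give
$$y_n^2y_n^1=\Delta(g_{n-1})R_{21}J_n^2J_n^1,$$
$$y_{n+1}^1y_n^2=g_n^1g_{n-1}^2\,J_{n+1}^1J_n^2,\qquad y_n^2y_{n+1}^1=g_n^1g_{n-1}^2\,J_n^2R_{12}J_{n+1}^1.$$
For distinct nonadjacent $m,n$ they give $y_m^1y_n^2=g_{m-1}^1g_{n-1}^2J_m^1J_n^2$. So the relations among the currents say exactly that the $y_n$ are multiplicative and commute with each other.

Let $\mathcal Y$ be the subalgebra generated by the $y_n$. Let $\mathbf y,\mathbf g\in\mathbf H\otimes\mathcal P$ be the products of the $y_n$ and of the $g_n$, with the $n$-th element placed in the $n$-th factor. Then $\mathcal P$ is presented by two multiplicative elements for $\mathbf H$ and the single relation
$$\mathbf y^1\mathbf g^2=A\,\mathbf g^2\mathbf y^1B.\tag{6}$$

This exchange rule is compatible with units and with both multiplications. Indeed, applying it twice gives
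$$\mathbf y^2\mathbf y^1\mathbf g^3=A_{13}A_{23}\,\mathbf g^3\mathbf y^2\mathbf y^1B_{23}B_{13},\qquad \mathbf y^1\mathbf g^3\mathbf g^2=A_{13}A_{12}\,\mathbf g^3\mathbf g^2\mathbf y^1B_{12}B_{13},$$
while the axioms for $R$ give
$$\begin{aligned}(\Delta\otimes\mathrm{id})A&=A_{13}A_{23},&(\Delta\otimes\mathrm{id})B&=B_{23}B_{13},\\(\mathrm{id}\otimes\Delta)A&=A_{13}A_{12},&(\mathrm{id}\otimes\Delta)B&=B_{12}B_{13}.\end{aligned}\tag{7}$$
Hence $\mathcal P$ is a twisted tensor product of two copies of $\mathcal O^{\otimes N}$. Since $A$ and $B$ are invertible, both multiplication maps $\mathcal G\otimes\mathcal Y\to\mathcal P$ and $\mathcal Y\otimes\mathcal G\to\mathcal P$ are bijective. Thus $\dim\mathcal P=d^{2N}$, and $f\mapsto f(\mathbf y)\Omega$ is a bijection $\mathbf H^*\to\mathcal H$.

### The two chiralities

The first relation in (1) implies
$$\Delta(J_n)=J_n^1J_n^2R_{12},\qquad R_{12}J_n^1J_n^2=J_n^2J_n^1R_{21}.\tag{8}$$
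Using (1), (2) and (8), we find
$$J_n^1y_n^2=g_{n-1}^2R_{12}J_n^1J_n^2=y_n^2J_n^1R_{21},\qquad J_{n+1}^1y_n^2=y_n^2R_{12}J_{n+1}^1,$$
$$y_n^1J_{n-1}^2=g_{n-1}^1J_{n-1}^2R_{12}J_n^1=J_{n-1}^2y_n^1.$$
The remaining currents clearly commute with $y_n$. So $y_n$ has the same exchange relations with all currents as $g_n$.

This has two consequences. First, $L_n=y_ng_n^{-1}$ commutes with $\mathcal J$. Second,
$$\tau(J_n)=J_{n+1},\qquad\tau(g_n)=y_{n+1}=g_nJ_{n+1}$$
defines a surjective endomorphism, hence an automorphism, of $\mathcal P$. It fixes the left currents, because $\tau(L_n)=y_nJ_{n+1}y_{n+1}^{-1}=L_n$.

The map $T_V$ is clearly an automorphism commuting with $\tau$. The automorphism $\bar\tau=\tau T_V^{-1}$ fixes $\mathcal J$ pointwise and sends $g_n$ to $L_ng_n$. On generators one has
$$T_V=\tau\bar\tau^{-1},\qquad T_U=T_V\tau^{-2}=(\tau\bar\tau)^{-1}.\tag{9}$$
For example, $T_V\tau^{-2}(g_n)=g_{n+1}J_{n+1}^{-1}J_n^{-1}=L_{n+1}^{-1}g_nJ_n^{-1}$. This proves part 2.

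Substituting $y_n=L_ng_n$ in (5), and then in the relations among the $y_n$, gives
$$\begin{aligned}g_n^2L_n^1&=L_n^1R_-g_n^2,&L_{n+1}^1g_n^2&=R_+g_n^2L_{n+1}^1,\\ L_n^1L_n^2&=R_+\Delta(L_n),&L_n^1R_-L_{n+1}^2&=L_{n+1}^2L_n^1,\end{aligned}\tag{10}$$
with all other pairs commuting. By (2) and (10),
$$\delta_n(x):=g_n^{-1}xg_n\in H\otimes\mathcal J\quad(x\in\mathcal J),\qquad g_nxg_n^{-1}\in H\otimes\mathcal L\quad(x\in\mathcal L).\tag{11}$$
Therefore $\mathcal P=\mathcal J\mathcal G=\mathcal L\mathcal G$. Applying $\tau$ gives $\mathcal P=\mathcal J\mathcal Y$ as well.

By (1), the components of $J_n$ span a subalgebra $\mathcal J_n$ of dimension at most $d$. Since $R$ is invertible in $H\otimes H^{\rm op}$, we also have $\mathcal J_m\mathcal J_n=\mathcal J_n\mathcal J_m$. So the relations among the currents alone force $\dim\mathcal J\le d^N$. In the same way $\dim\mathcal L\le d^N$. As $\mathcal J\Omega=\mathcal L\Omega=\mathcal H$, part 1 follows. It also follows that the relations among the currents present $\mathcal J$.

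### Monodromies and gauge symmetry

Locality, periodicity and multiplicativity of $g_n$ hold by definition. For $M_n=J_{n+1}\cdots J_{n+N}$ and $\overline M_n=L_{n+1}\cdots L_{n+N}$, the definition of $L_n$ together with (2) and (10) gives
$$\overline M_ng_n=g_nM_n,\qquad M_n^1g_n^2R_-=g_n^2R_+M_n^1,\qquad\overline M{}_n^1R_-g_n^2=R_+g_n^2\overline M{}_n^1.\tag{12}$$

It remains to construct the local gauge symmetry. The substitution $J_n\mapsto J_nz$, $J_{n+1}\mapsto z^{-1}J_{n+1}$ preserves the relations among the currents, by (8) and $R_{12}z^2z^1=z^1z^2R_{12}$. Evaluating the $\mathcal O$-leg at $\xi\in H$ gives commuting actions $\triangleright_n$ on $\mathcal J$ with
$$\xi\triangleright_nJ_n=J_n\xi,\qquad\xi\triangleright_nJ_{n+1}=S^{-1}(\xi)J_{n+1},\qquad\xi\triangleright_n(xx')=(\xi_{(2)}\triangleright_nx)(\xi_{(1)}\triangleright_nx').$$
Define $\iota_n(\xi)\,x\Omega=(\xi\triangleright_nx)\Omega$, and put $\Delta_n=(\mathrm{id}\otimes\iota_n)\Delta$ and $\Delta_n'=(\mathrm{id}\otimes\iota_n)\Delta'$. Then
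$$\iota_n(\xi)J_n=J_n\Delta_n'(\xi),\qquad\Delta_n'(\xi)J_{n+1}=J_{n+1}\iota_n(\xi),\tag{13}$$
and $\iota_n$ commutes with the other currents. These are the remaining relations of the full current algebra.

We have $g_n^{-1}x\Omega=\delta_n(x)\Omega$. For $m\ne n$, the maps $\delta_n$ and $\triangleright_m$ commute on generators, since they never multiply a current on the same side. Hence $g_n$ commutes with $\iota_m$.

For $m=n$ we need $\Delta_n(\xi)g_n=g_n\Delta_n'(\xi)$. Writing $\delta_n(x)=x_{[-1]}\otimes x_{[0]}$ and $\triangleright=\triangleright_n$, this is the identity
$$\xi_{(2)}x_{[-1]}\otimes\xi_{(1)}\triangleright x_{[0]}=(\xi_{(2)}\triangleright x)_{[-1]}\,\xi_{(1)}\otimes(\xi_{(2)}\triangleright x)_{[0]}.$$
The set of $x$ satisfying it for all $\xi$ is closed under products: apply it first to one factor and then to the other. On components of $J_n$, respectively $J_{n+1}$, the map $\delta_n$ is given by $R_+$, respectively $R_-$, with the second leg acting by $\triangleright$. There the identity is $\Delta'(\xi)R_\pm=R_\pm\Delta(\xi)$.

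Finally, the left current of [BS] is $uS(u)\widetilde L$, where $\widetilde L=\mathsf N_{n-1,+}^{-1}J_n\mathsf N_{n,-}$ and $\mathsf N_{n,\pm}=(\mathrm{id}\otimes\iota_n)R_\pm$. By (13),
$$\mathsf N_{n,\pm}^1J_n^2=J_n^2R_\pm\mathsf N_{n,\pm}^1,\qquad J_{n+1}^2\mathsf N_{n,\pm}^1=R_\pm\mathsf N_{n,\pm}^1J_{n+1}^2.$$
Together with (1), these show that $J_n\mathsf N_{n,-}$ commutes with $J_{n+1}$, and that $\mathsf N_{n-1,+}^{-1}J_n$ commutes with $J_{n-1}$. Together with (8), they give
$$\widetilde L^1J_n^2=(\mathsf N_{n-1,+}^1)^{-1}R_+^{-1}J_n^2J_n^1\mathsf N_{n,-}^1=J_n^2\widetilde L^1.$$
So $\widetilde L$ commutes with $\mathcal J$. Moreover,
$$\widetilde L\Omega=\sum S(a_i)S^{-1}(b_i)J_n\Omega=S(u)^{-1}J_n\Omega.$$

On the other hand, (5) gives $g_{n-1}^2y_n^1\Omega=R_{12}^{-1}y_n^1\Omega$. Applying $a\otimes b\mapsto S^{-1}(b)a$ yields $J_n\Omega=u^{-1}y_n\Omega$, that is,
$$L_n\Omega=uJ_n\Omega.\tag{14}$$
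Thus $L_n$ and $uS(u)\widetilde L$ both commute with $\mathcal J$ and agree on $\Omega$. They therefore agree on $\mathcal H$. ∎

## 4. Proof of Theorem 2

Write $\boldsymbol\lambda=\lambda^{\otimes N}$. By nondegeneracy of $\lambda$, the map
$$\Psi:\mathbf H\to\mathcal H,\qquad\Psi(x)=\boldsymbol\lambda\big(S(x)\mathbf y\big)\Omega$$
is bijective. We identify a tuple $\mathbf t$ of group-like elements with $t_1\otimes\dots\otimes t_N$.

**Lemma 6.**

1. *$\mathbf y\,\Psi(\mathbf t)=\mathbf t\otimes\Psi(\mathbf t)$, and $\Psi(1)$ spans the space of vectors fixed by $\mathbf y$.*
2. *For $f\in\mathbf H^*$, $\;f(\mathbf g)\Psi(x)=\Psi\big((\mathrm{id}\otimes f)(A(x\otimes1)B)\big)$.*
3. *$W_{\mathbf t}\Omega=\Psi(\mathbf t)$ and $\overline W\Omega=\Psi(1)$.*

*Proof.* (1) We have $\mathbf y\,f(\mathbf y)=(f\otimes\mathrm{id})\Delta(\mathbf y)$. Now use the defining property of the integral and its uniqueness.

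(2) Suppressing sums, write $A=A'\otimes A''$ and $B=B'\otimes B''$. Then $A^{-1}=S(A')\otimes A''$ and $B^{-1}=S^{-1}(B')\otimes B''$. By (6), $\mathbf g^2\mathbf y^1\Omega=A^{-1}\mathbf y^1B^{-1}\Omega$. Hence
$$\begin{aligned}f(\mathbf g)\Psi(x)&=f(A''B'')\,\boldsymbol\lambda\big(S(x)S(A')\,\mathbf y\,S^{-1}(B')\big)\Omega\\&=f(A''B'')\,\boldsymbol\lambda\big(S(A'xB')\,\mathbf y\big)\Omega.\end{aligned}$$
The last step uses $\lambda(ab)=\lambda(S^2(b)a)$.

(3) Put $\lambda_n=\lambda(t_n^{-1}\,\cdot\,)$, so that $\Psi(\mathbf t)=\lambda_N(y_N)\cdots\lambda_1(y_1)\Omega$. Write $y_n=L_ng_n$ and move $g_n$ to the right, starting with $n=N$.

The element $g_N$ commutes with $y_2,\dots,y_{N-1}$, and by (5),
$$g_N\,\lambda_1(y_1)\Omega=\sum_i b_i\otimes\lambda_1(S(a_i)y_1)\Omega.$$
For $n<N$, the element $g_n$ commutes with $y_1,\dots,y_{n-1}$ and disappears on $\Omega$. Thus
$$\Psi(\mathbf t)=\sum_i\lambda_N(L_Nb_i)\,\lambda_{N-1}(L_{N-1})\cdots\lambda_2(L_2)\,\lambda_1(S(a_i)L_1)\,\Omega.$$
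For $\mathbf t=1$ this is $\overline W\Omega$. Since $\mathcal L$ commutes with $\mathcal J$, repeated use of (14) replaces each $L_n$ by $uJ_n$ and reverses the order of the factors. The result is $W_{\mathbf t}\Omega$. ∎

The substitution $g_n\mapsto g_nt_n$, $y_n\mapsto y_nt_n$ preserves the zigzag relations, because $t_n\otimes t_n$ commutes with $R$. It defines an automorphism $\gamma_{\mathbf t}$ of $\mathcal P$ that fixes $\mathcal L$ pointwise and preserves $\mathcal J$.

**Lemma 7.** *For all $p\in\mathcal P$,*
$$W_{\mathbf t}\,p=\gamma_{\mathbf t}^{-1}\tau(p)\,W_{\mathbf t},\qquad\overline Wp=\bar\tau(p)\overline W.$$
*The space $I_{\mathbf t}=\mathcal JW_{\mathbf t}$ is a two-sided ideal of $\mathcal J$, and $\Psi^{-1}(I_{\mathbf t}\Omega)$ is the left span of $A(\mathbf t\otimes1)B$.*

*Proof.* By Lemma 6, the element $g_nJ_{n+1}t_{n+1}^{-1}=\gamma_{\mathbf t}^{-1}\tau(g_n)$ fixes $W_{\mathbf t}\Omega$. Therefore
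$$J_{n+1}t_{n+1}^{-1}W_{\mathbf t}\Omega=g_n^{-1}W_{\mathbf t}\Omega=\delta_n(W_{\mathbf t})\Omega.$$
The outer expressions are elements of $H\otimes\mathcal J$ applied to $\Omega$, so Theorem 1 lets us cancel $\Omega$. This gives the first identity for the components of $g_n$. It is trivial for $p\in\mathcal L$, and $\mathcal P=\mathcal L\mathcal G$.

Likewise, $L_ng_n$ fixes $\overline W\Omega$. By (11) we may cancel $\Omega$ to get $L_ng_n\overline Wg_n^{-1}=\overline W$. The second identity follows, since $\overline W$ commutes with $\mathcal J$ and $\mathcal P=\mathcal J\mathcal G$.

The first identity shows that $I_{\mathbf t}$ is two-sided. Finally, $\mathcal Y\Psi(\mathbf t)=\mathbb C\Psi(\mathbf t)$ and $\mathcal P=\mathcal J\mathcal Y=\mathcal G\mathcal Y$. Hence
$$I_{\mathbf t}\Omega=\mathcal J\Psi(\mathbf t)=\mathcal P\Psi(\mathbf t)=\mathcal G\Psi(\mathbf t).\tag{15}$$
Lemma 6(2) identifies the last space. ∎

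Taking $\mathbf t=1$ gives $WJ_n=J_{n+1}W$ and the rank formula. If the rank is $d^N$, then $\mathcal JW=\mathcal J$, so $W$ is invertible. For $x\in\mathcal J$ we have $\overline Wx\Omega=xW\Omega$. Since $\mathcal L$ acts faithfully on $\mathcal H$, the element $\overline W$ is invertible too. Lemma 7 and (9) now give the formulas for $V$ and $U$. ∎

## 5. Proof of Theorem 3

Theorem 2 shows that (a) and (b) are equivalent and imply (c), (d) and (e). For the converses we split off the zero modes.

Let $\mathcal G_0,\mathcal M,\overline{\mathcal M}$ be the subalgebras generated by $g_0,M_0,\overline M_0$, respectively. Let $\mathcal D$ be generated by $g_0$ and
$$h=\tau^N(g_0)=g_0M_0=\overline M_0g_0.$$
By (12), $\mathcal D=\mathcal M\mathcal G_0=\overline{\mathcal M}\mathcal G_0$. Let $\mathcal A\subset\mathcal J$ and $\overline{\mathcal A}\subset\mathcal L$ be the centralizers of $g_0$.

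**Lemma 8.** *We have $\mathcal D\cong\operatorname{Mat}_d(\mathbb C)$, $\;\mathcal J=\mathcal A\mathcal M$ and $\mathcal P=\mathcal D\otimes\mathcal A\otimes\overline{\mathcal A}$. Moreover $\mathcal M\cong H$, and its ribbon element satisfies $\tau^N=\operatorname{Ad}\mathsf v^{-1}$.*

*Proof.* The elements $g_0$ and $h$ are multiplicative, and (12) gives $h^1g_0^2=R_{12}g_0^2h^1R_{21}$. The universal algebra $\widetilde{\mathcal D}$ with these relations has dimension at most $d^2$.

We represent it on $\mathcal O$, following the toy model of [BS]. Let $z$ act by left multiplication, and let $(\pi(\xi)f)(x)=f(x\xi)$. Then $\pi(\xi)z=z\,(\mathrm{id}\otimes\pi)\Delta'(\xi)$. The ribbon element $v$ satisfies $R_{12}R_{21}=(v\otimes v)\Delta'(v^{-1})$. Hence
$$\pi(v)^{-1}z\,\pi(v)=zm,\qquad m=(v^{-1}\otimes1)\,(\mathrm{id}\otimes\pi)(R_{12}R_{21}).$$
So $zm$ is multiplicative. The coproduct axioms for $R$ give $m^1z^2=z^2R_{12}m^1R_{21}$. Thus $g_0\mapsto z$, $h\mapsto zm$ is a representation of $\widetilde{\mathcal D}$.

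By factorizability, the components of $m$ span $\pi(H)$. The operators in $\pi(H)$ and the left multiplications generate $\operatorname{End}\mathcal O$ (the Heisenberg double theorem [Mon, Corollary 9.4.3]). Therefore $\widetilde{\mathcal D}\cong\operatorname{Mat}_d(\mathbb C)$, and its nonzero quotient $\mathcal D$ equals it. Under this identification $\mathcal M=\pi(H)$, and $\mathsf v=\pi(v)$ satisfies $\mathsf v^{-1}g_0\mathsf v=h$.

The simple $\mathcal D$-module $\mathcal O$ has a one-dimensional space of $g_0$-fixed vectors, by uniqueness of integrals. So the $g_0$-fixed subspace $\mathcal H_0\subset\mathcal H$ has dimension $d^{N-1}$, and $\mathcal H=\mathcal D\mathcal H_0$. By (11) and Theorem 1,
$$\mathcal H_0=\mathcal A\Omega=\overline{\mathcal A}\Omega.$$

The algebra $\mathcal A$ commutes with $g_0$ and $\overline M_0$, hence with $\mathcal D$. Thus $\mathcal H=\mathcal A\mathcal D\Omega=\mathcal A\mathcal M\Omega$, and so $\mathcal J=\mathcal A\mathcal M$. Symmetrically, $\overline{\mathcal A}$ commutes with $\mathcal D$ and $\mathcal L=\overline{\mathcal A}\,\overline{\mathcal M}$.

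Since $g_n=L_n^{-1}g_{n-1}J_n$, the algebra $\mathcal P$ is generated by $\mathcal J$, $\mathcal L$ and $g_0$. Hence the three commuting subalgebras $\mathcal D,\mathcal A,\overline{\mathcal A}$ generate $\mathcal P$. Their dimensions multiply to $d^{2N}$, which proves the tensor decomposition. Finally, $\tau^N$ and $\operatorname{Ad}\mathsf v^{-1}$ agree on $\mathcal J$, $\mathcal L$ and $g_0$. ∎

**Lemma 9.** *If $\tau|_{\mathcal J}$ is the restriction of an inner automorphism of $\mathcal P$, then $\tau$ is inner.*

*Proof.* The subalgebra $\mathcal D\otimes\mathcal A$ is generated by $\mathcal J$ and $g_0$, so it is $\tau$-stable. Any two unital embeddings of a matrix algebra into a finite-dimensional algebra are conjugate. So there is a unit $p\in\mathcal D\otimes\mathcal A$ such that $\sigma=\operatorname{Ad}p\circ\tau$ fixes $\mathcal D$ pointwise.

The automorphism $\sigma$ also fixes $\overline{\mathcal A}$ pointwise. It preserves $\mathcal A$, which is the centralizer of $\mathcal D$ in $\mathcal D\otimes\mathcal A$. Thus $\sigma=\mathrm{id}\otimes\alpha\otimes\mathrm{id}$ for some automorphism $\alpha$ of $\mathcal A$.

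By hypothesis, $\alpha$ is the restriction of an inner automorphism of $\mathcal P$. So the $\mathcal A$-bimodule $\mathcal P$ is isomorphic to the bimodule ${}_\alpha\mathcal P$ whose left action is twisted by $\alpha$. These are direct sums of equally many copies of $\mathcal A$ and of ${}_\alpha\mathcal A$, respectively. The Krull–Schmidt theorem gives ${}_\alpha\mathcal A\cong\mathcal A$, which means that $\alpha$ is inner. Hence $\sigma$ and $\tau$ are inner. ∎

On $\mathcal J$, each of $T$, $T_V$ and $T_U^{-1}$ agrees with $\tau$. So each of (c), (d), (e) implies that $\tau=\operatorname{Ad}p$ for some unit $p\in\mathcal P$. The vector $p\Omega$ generates $\mathcal H$ and is fixed by every $\tau(g_n)=y_{n+1}$. By Lemma 6(1), it is a multiple of $\Psi(1)$. Then (15) gives $\mathcal JW=\mathcal J$, which is (b).

If (b) holds, then $W^N\mathsf v\in\mathcal J$ is central in $\mathcal P$, so $W^N\mathsf v\,\Omega$ is fixed by $\mathbf g$. The invertible element $W$ maps the $\mathbf g$-fixed space into the $\mathbf y$-fixed line. Hence the $\mathbf g$-fixed space is $\mathbb C\Omega$, and $W^N\mathsf v$ is a nonzero scalar. ∎

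## 6. Proof of Theorem 4

We prove a more general statement, which decides innerness of every power of $T$.

Let $\Gamma$ be an abelian group of group-like elements of $H$. Let $K\in\mathbb C\Gamma\otimes\mathbb C\Gamma$ be a bicharacter of the dual group $\widehat\Gamma$. We say that $H$ has a *Gauss decomposition* with Cartan part $(\Gamma,K)$ if
$$R=\Big(\sum_ie_i\otimes f_i\Big)K=K\Big(\sum_je_j'\otimes f_j'\Big),$$
where both $\{e_i\,t\,f_j'\}$ and $\{f_i\,t\,e_j'\}$, with $t\in\Gamma$, are bases of $H$. Define
$$\Pi_N=\big\{(\chi_n)\in\widehat\Gamma^{\mathbb Z/N}:\ K(\chi_{n+1},\psi)K(\psi,\chi_n)=1\ \text{ for all }n\text{ and all }\psi\in\widehat\Gamma\big\}.$$
Let $\Gamma_0\subset\Gamma^N$ be the annihilator of $\Pi_N$. Let $s$ be the shift of tuples, $(s\mathbf t)_{n+1}=t_n$.

**Proposition 10.** *If $H$ has a Gauss decomposition, then $\operatorname{rank}Q_N=d^N/|\Pi_N|$ for all $N\geq1$. In particular, $H$ is factorizable exactly when $\Pi_1$ is trivial.*

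*In that case, for $N\geq3$ and $k\ge1$, the automorphism $T^k$ is inner if and only if every sequence in $\Pi_N$ is $k$-periodic. It is then implemented by the unit*
$$W^{(k)}=\sum_{\mathbf t}W_{\tilde{\mathbf t}}\,(W_{\mathbf t})^{k-1},\qquad\tilde{\mathbf t}=\prod_{j=1}^{k-1}(s^j\mathbf t)^{-1},$$
*where $\mathbf t$ runs over representatives of $\Gamma^N/\Gamma_0$. Moreover, $\operatorname{Ad}W^{(k)}=\tau^k$ on $\mathcal P$.*

*Proof.* Let $Q_N^0$ be the tensor $Q_N$ formed from $K$. It is the bicharacter
$$(\chi,\psi)\mapsto\prod_nK(\chi_{n+1},\psi_n)K(\psi_n,\chi_n)$$
of $\widehat\Gamma^N$. Its left radical is $\Pi_N$, so its left span is $\mathbb C\Gamma_0$.

Use the first expression for $R$ in $A$ and the second in $B$. In multi-index notation,
$$A(\mathbf t\otimes1)B=\sum_{I,J}(\mathbf e_I\otimes\mathbf f_I)\,(\mathbf t\otimes1)\,Q_N^0\,(\mathbf f_J'\otimes\mathbf e_J').$$
By the two basis assumptions, its left span is $\bigoplus_{I,J}\mathbf e_I\,\mathbb C[\mathbf t\Gamma_0]\,\mathbf f_J'$. This proves the rank formula.

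Now let $H$ be factorizable. By Lemma 7, the ideal $I_{\mathbf t}$ depends only on the coset $c=\mathbf t\Gamma_0$, and
$$\mathcal J=\bigoplus_{c\in C}I_c,\qquad C=\Gamma^N/\Gamma_0=\widehat{\Pi_N}.$$
This is a direct sum of nonzero two-sided ideals, hence a direct product of algebras. For $\mathbf t\in c$, the element $W_{\mathbf t}$ generates $I_c$ as a left ideal, so it is a unit of $I_c$.

The definition of $\Psi$ gives $V_0\Psi(\mathbf t)=\Psi(s\mathbf t)$. Thus $T(W_{\mathbf t})=W_{s\mathbf t}$ and $T(I_c)=I_{sc}$. Inner automorphisms preserve ideals. So if $T^k$ is inner, then $s^k=1$ on $C$, or equivalently on $\Pi_N$.

Conversely, suppose that $s^k=1$ on $C$. The constant sequences in $\Pi_N$ form the trivial group $\Pi_1$. So, in additive notation, $s-1$ is invertible on $\Pi_N$ and on $C$. Therefore $1+s+\dots+s^{k-1}=0$ on $C$. This says that $\tilde{\mathbf t}$ and $\mathbf t$ lie in the same coset. Each summand of $W^{(k)}$ is then a unit of the corresponding $I_c$, and $W^{(k)}$ is invertible.

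On the generators $g_n,L_n$ one checks that $\tau\gamma_{\mathbf t}=\gamma_{s\mathbf t}\tau$. By Lemma 7, each summand $X$ of $W^{(k)}$ satisfies $Xp=\sigma(p)X$ with
$$\sigma=\gamma_{\tilde{\mathbf t}}^{-1}\tau\,(\gamma_{\mathbf t}^{-1}\tau)^{k-1}=\gamma_{\tilde{\mathbf t}}^{-1}\gamma_{s\mathbf t}^{-1}\cdots\gamma_{s^{k-1}\mathbf t}^{-1}\,\tau^k=\tau^k.$$
Hence $\operatorname{Ad}W^{(k)}=\tau^k$. ∎

**Doubles.** For a Drinfeld double, $R=\sum e_i\otimes e^i$ is the canonical element, and both $\{e_ie^j\}$ and $\{e^ie_j\}$ are bases. Take $\Gamma=1$. Then $\Pi_N$ is trivial for all $N$, which proves part 1.

**Small quantum groups.** Under the hypotheses of part 2, $u_q(\mathfrak g)$ has a triangular decomposition with $\Gamma\cong(\mathbb Z/\ell)^{\operatorname{rank}\mathfrak g}$. Its $R$-matrix is
$$R=K\sum_jc_j\,E_j\otimes F_j.$$
Here $K$ is a symmetric nondegenerate bicharacter, the $c_j$ are nonzero scalars, and $E_j,F_j$ run through PBW bases of the positive and negative parts [Lyu, Appendix A].

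Conjugation by $K$ multiplies $E_j\otimes F_j$ by a nonzero scalar and by an element of $\Gamma\times\Gamma$. So this is a Gauss decomposition, and
$$\Pi_N=\{(\chi_n):\chi_{n+1}=\chi_n^{-1}\}.$$
For odd $N$ this group is trivial, because $|\Gamma|$ is odd. For even $N$ it is isomorphic to $\widehat\Gamma$, and its nontrivial elements have period exactly two. In that case the tuples $(t,1,\dots,1)$ represent $\Gamma^N/\Gamma_0$. Proposition 10 with $k=1,2$, together with $T_U=T_V\tau^{-2}$, proves part 2.

**An obstruction of period three.** Take $H=\mathbb C\Gamma$ with $\widehat\Gamma=\mathbb F_2^2$, the $R$-matrix
$$K(x,y)=(-1)^{x_1y_1+x_1y_2+x_2y_2},$$
and the ribbon element $u$. The condition defining $\Pi_N$ is
$$\chi_{n+1}=\begin{pmatrix}1&1\\1&0\end{pmatrix}\chi_n.$$
This matrix permutes the three nonzero vectors cyclically. If $3\nmid N$, then $\Pi_N$ is trivial. In particular $H$ is factorizable, and Theorem 2 supplies $U$ for these $N$.

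If $3\mid N$, then $T^2$ is not inner, by Proposition 10. Suppose that an invertible operator $U$ implemented $T_U$ on $\mathcal H$. Then $U^{-1}V_0$ would implement $\tau^2$, and so commute with $\mathcal L$. By Theorem 1(1), the commutant of $\mathcal L$ in $\operatorname{End}\mathcal H$ is $\mathcal J$. Thus $T^2$ would be inner, a contradiction. This proves part 3. ∎

## 7. Proof of Theorem 5

For semisimple $H$, the dual $H^*$ is semisimple and $S^2=\mathrm{id}$ [Rad].

By (7), the formula in Lemma 6(2) makes $\mathbf H$ a module over $\mathcal O^{\otimes N}$ for every $N\geq 1$. The normalized integral $\boldsymbol\lambda$ projects onto its fixed vectors. The trace of $x\mapsto axb$ on $H$ is $\sum_I\chi_I(a)\chi_I(b)$. Hence the fixed space has dimension
$$\sum_{I_1,\dots,I_N}\prod_nZ_{I_{n+1}I_n}=\operatorname{Tr}Z^N.$$

If $\operatorname{rank}Q_N=d^N$, then $1$ generates this module. The module is then free of rank one, so $\operatorname{Tr}Z^N=1$. In particular, factorizability gives $\operatorname{Tr}Z=1$.

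Conversely, suppose that $\operatorname{Tr}Z^N=1$. Then the $\mathbf g$-fixed space of $\mathcal H$ is $\mathbb C\Omega$. By Lemma 6(2), the functional $\Psi(x)\mapsto\varepsilon(x)$ takes the value $1$ on the fixed vector $\boldsymbol\lambda(\mathbf g)\Psi(1)$. That vector is therefore a nonzero multiple of $\Omega$. By (15), $\Omega\in\mathcal JW\Omega$, so $W$ is invertible.

Now assume the $C^*$-hypothesis. Let $H_+$ and $H_-$ be the left spans of $R$ and $R_{21}$. They are semisimple Hopf subalgebras [Rad]. Factorizability gives $H=H_+H_-$, and the relation $R^*=R_{21}^{-1}$ shows that $*$ exchanges them.

Let $\Lambda_\pm$ and $\Lambda$ be the integrals of $H_\pm$ and $H$ with counit $1$. Then $\Lambda_-=\Lambda_+^*$, and
$$\Lambda\in\Lambda_+H\Lambda_-=\mathbb C\,\Lambda_+\Lambda_-.$$
Applying the counit gives $\Lambda=\Lambda_+\Lambda_+^*$. So $\Lambda_+$ vanishes in every nontrivial irreducible representation, and $\Lambda_+=\Lambda$. The left span of $\Delta(\Lambda)$ is all of $H$, so $H_+=H_-=H$.

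Consequently, $f\mapsto(\mathrm{id}\otimes f)R$ is an algebra anti-isomorphism $H^*\to H$, and $f\mapsto(f\otimes\mathrm{id})R$ is an algebra isomorphism. So each of the families
$$\phi_I=(\chi_I\otimes\mathrm{id})R,\qquad\psi_J=(\mathrm{id}\otimes\chi_J)R$$
lists the irreducible characters of $H^*$. By orthogonality of characters, $Z_{IJ}=1$ if $\phi_I=S(\psi_J)$, and $Z_{IJ}=0$ otherwise.

The relation $R^*=R_{21}^{-1}$ gives $S(\psi_J)=\phi_J^*$. Thus $Z$ is the permutation matrix of the involution $\phi\mapsto\phi^*$. For odd $N$ we get $\operatorname{Tr}Z^N=\operatorname{Tr}Z=1$. For even $N$, the trace is the number of simple $H$-modules, which exceeds $1$ because $d>1$. ∎

## References

* [AFFS] A. Alekseev, L. Faddeev, J. Fröhlich, V. Schomerus, *Representation theory of lattice current algebras*, Commun. Math. Phys. 191 (1998); q-alg/9604017.
* [AFS] A. Alekseev, L. Faddeev, M. Semenov-Tian-Shansky, *Hidden quantum groups inside Kac–Moody algebra*, Commun. Math. Phys. 149 (1992).
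* [AGS] A. Alekseev, H. Grosse, V. Schomerus, *Combinatorial quantization of the Hamiltonian Chern–Simons theory I*, Commun. Math. Phys. 172 (1995), 317–358.
* [AR] A. Alekseev, A. Recknagel, *The embedding structure and the shift operator of the U(1) lattice current algebra*, hep-th/9503107.
* [BS] A. Bytsko, V. Schomerus, *Vertex operators – from a toy model to lattice algebras*, Commun. Math. Phys. 191 (1998); q-alg/9611010.
* [Fai] M. Faitg, *Projective representations of mapping class groups in combinatorial quantization*, arXiv:1812.00446.
* [FV1] L. Faddeev, A. Volkov, *Abelian current algebra and the Virasoro algebra on the lattice*, Phys. Lett. B 315 (1993), 311–318.
* [FV2] L. Faddeev, A. Volkov, *Shift operator for nonabelian lattice current algebra*, Publ. RIMS 40 (2004), 1113–1125; hep-th/9606088.
* [GS] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.
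* [Kas] R. Kashaev, *Discrete Liouville equation and Teichmüller theory*, arXiv:0810.4352.
* [LCT] D.-C. Lu, A. Chatterjee, N. Tantivasadakarn, *Generalized Kramers–Wannier self-duality in Hopf–Ising models*, arXiv:2602.10183.
* [Lyu] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Commun. Math. Phys. 172 (1995), 467–516.
* [Mon] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, AMS, 1993.
* [Mou] J. Moulai, *Central extensions of mapping class groups of surfaces from stated skein algebras*, arXiv:2606.24378.
* [NS] F. Nill, K. Szlachányi, *Quantum chains of Hopf algebras with quantum double cosymmetry*, Commun. Math. Phys. 187 (1997), 159–200.
* [Rad] D. Radford, *Hopf Algebras*, World Scientific, 2012.
* [Tak] M. Takeuchi, *Modular categories and Hopf algebras*, J. Algebra 243 (2001), 631–643.
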